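\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Rat}{\textup{(Rat)}}
\newcommand{\Mult}{\textup{(Mult)}}
\newcommand{\Add}{\textup{(Add)}}
\newcommand{\Reg}{\textup{(Reg)}}
\DeclareMathOperator{\ord}{ord}

\title{Reflected random walks in the quarter plane:\\
sum-of-geometric stationary distributions\\ and differential properties}
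\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a positive recurrent random walk in the quarter plane, with small steps in the interior, bounded jumps on the boundary, and a kernel of genus one. We give necessary and sufficient conditions for the generating function of its stationary distribution to be rational, algebraic, D-finite or D-algebraic, whether or not the group of the walk is finite. If the group is infinite and the transition probabilities are algebraic numbers, then a D-finite generating function is algebraic. For two-node Jackson networks with coupled servers, the conditions mirror the angle conditions known for reflected Brownian motion, and we exhibit a network whose generating function is not D-algebraic. The proofs combine Tutte's invariants with a finite compensation procedure.
\end{abstract}

\section{Introduction}

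\paragraph{Context}
A positive recurrent nearest-neighbour walk on the half-line has a geometric stationary law. In the quarter plane, the generating function of the stationary law is in general known only through the integral solution of a boundary value problem, see Fayolle, Iasnogorodski and Malyshev~\cite{FIM}. Some models are much simpler, starting with Jackson networks~\cite{Ja}, and it is an old problem to recognise them. Chapter~4 of~\cite{FIM} studies rational and algebraic solutions when a certain group attached to the walk is finite, which is an exceptional situation. Product forms and finite sums of geometric terms are studied in~\cite{LM,CBG}.

For reflected Brownian motion in a wedge the question has been answered. Dieker and Moriarty~\cite{DM} found the sum-of-exponential stationary densities. Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel~\cite{BEFHR} then located the Laplace transform in the hierarchy
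\begin{equation}\label{eq:hier}
\text{rational}\subset\text{algebraic}\subset\text{D-finite}\subset\text{D-algebraic}.
\end{equation}
Here a function is D-finite (resp.\ D-algebraic) if in each variable it satisfies a nontrivial linear (resp.\ polynomial) differential equation with polynomial coefficients. The introduction of~\cite{BEFHR} poses the challenge of finding analogous uniform criteria for discrete walks. We find such criteria for all walks whose kernel has genus one, which is the generic case.

\paragraph{Key parameters and main results}
Consider a Markov chain on $\Z_+^2$ whose jumps have law $\nu$ in the interior, $\nu_1$ on the positive horizontal axis, $\nu_2$ on the positive vertical axis and $\nu_0$ at the origin. The law $\nu$ is supported in $\{-1,0,1\}^2$. The laws $\nu_1,\nu_2,\nu_0$ have arbitrary finite supports in $\{i\geqslant-1,j\geqslant0\}$, $\{i\geqslant0,j\geqslant-1\}$ and $\Z_+^2$ respectively. We always assume the following.
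\begin{itemize}
\item[(H)] The chain is irreducible and positive recurrent. The mean of $\nu$ is not zero, and its support lies in no closed half-plane bounded by a line through the origin.
\end{itemize}
Let $\pi$ be the stationary distribution, and put
\[
\Pi(x,y):=\sum\pi(i,j)x^iy^j,\quad Q:=\sum\nu(i,j)x^iy^j-1,\quad Q_\ell:=\sum\nu_\ell(i,j)x^iy^j-1 .
\]
The closure $E$ of $\{Q=0\}$ in $\mathbb P^1\times\mathbb P^1$ is a curve of genus one. It carries an involution $\xi$ preserving $x$ and an involution $\eta$ preserving $y$. They generate the \emph{group of the walk}, and we set $\sigma:=\eta\circ\xi$. There is an identification $E=\C^*/\p^\Z$ in which
\[
\xi(s)=1/s,\qquad \eta(s)=\q/s,\qquad\sigma(s)=\q s .
\]
The group is finite exactly when $\p$ and $\q$ are multiplicatively dependent.

The part of the reflection angles is played by the zeros $z_1,\dots,z_m$ and the poles $w_1,\dots,w_m$ of $Q_1/Q_2$ on $E$, listed with multiplicity. Four conditions appear in the classification.
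\begin{itemize}
\item[\Mult] The list $z_1,\dots,z_m,1/w_1,\dots,1/w_m$ splits into pairs whose product lies in $\p^\Z\q^\Z$ and single elements whose square lies in $\p^\Z\q^\Z$.
\item[\Add] Finitely many explicit polar parts vanish (Definition~\ref{def:add}).
\item[\Reg] A pair of functions, built from a finite sum of Weierstrass functions under the two previous conditions, is single-valued and has no pole in the unit discs (Definition~\ref{def:reg}).
\item[\Rat] $Q_0$ belongs to an explicit finite-dimensional space, read from finite staircases drawn on $E$ (Definition~\ref{def:rat}).
\end{itemize}
The pairs and the single elements in \Mult{} correspond to the simple and double angle conditions of~\cite{BEFHR}.

Theorem~\ref{thm:rat} shows that $\Pi$ is rational if and only if \Rat{} holds. When \Rat{} fails, Theorems~\ref{thm:inf} and~\ref{thm:fin} give the following necessary and sufficient conditions. The functions $N$ and $T$ are the explicit rational functions on $E$ defined in Theorem~\ref{thm:fin}, and $F_0$ is the Weierstrass sum which occurs in \Reg.
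\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
group & algebraic & D-finite & D-algebraic\\ \hline
infinite & \Mult, \Add, \Reg, $F_0$ elliptic & \Mult, \Add, \Reg & \Mult, \Add\\ \hline
finite & $N=-1$ or $(N,T)=(1,0)$ & $N=\pm1$ & always\\ \hline
\end{tabular}
\end{center}
For an infinite group, an algebraic $\Pi(x,0)$ has degree at most two. If moreover the transition probabilities are algebraic numbers, the algebraic and D-finite cases coincide (Theorem~\ref{thm:arith}). Theorem~\ref{thm:jackson} treats Jackson networks in which a server changes speed when the other one is idle. In Example~\ref{ex}, changing one boundary rate from $3$ to $4$ turns a product form into a function which is not D-algebraic.

\paragraph{Plan and strategy of proof}
We adapt the strategy used by Flin and Franceschi~\cite{FF} for the absorption probability of Brownian motion in a wedge. They decouple the ratio of the two boundary coefficients by a product which telescopes along a finite staircase on the kernel curve. This turns the unknown into an invariant, and the staircase carries the terms of a finite compensation. In our setting the curve is elliptic, the boundary coefficients have arbitrarily many zeros, and the origin makes the equation inhomogeneous. A second, additive decoupling is therefore needed, and rational solutions can exist for reasons unrelated to \Mult.

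Section~\ref{sec:prelim} uniformizes the problem and proves a uniqueness lemma. Section~\ref{sec:tutte} constructs the two decouplings. It also shows, by comparing two branches of the unknown, that for an infinite group they account for every D-algebraic case which is not rational. Section~\ref{sec:comp} deals with the rational case and with networks.

\paragraph{Related literature and perspectives}
Invariants go back to Tutte~\cite{Tu} and were brought to quadrant walks in~\cite{BBMR}. The compensation approach is due to Adan, Wessels and Zijm~\cite{AWZ}. For the enumeration of quadrant walks, where only an additive decoupling is involved, the classification was developed in~\cite{FR,KR,DHRS,HS21,EP}. We borrow from these works the use of the two periods and of polar parts summed along orbits. Lemma~\ref{lem:holder} is a classical argument in the manner of H\"older, found in Galois-theoretic form in~\cite{HS08,DHRS}. See~\cite{Is} for first-order $q$-difference equations with rational coefficients. Bonnet~\cite{Bo} uses decoupling equations to classify the counting series of genus zero walks with interacting boundaries.

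The norm and trace conditions in the finite-group row come from~\cite[Chapter~4]{FIM}, and we include a short proof to complete the table. Our bound on denominators is related to Abramov's bound for recurrences~\cite{Ab} and to the coupled geometric terms of~\cite{CBG}. The new results are the infinite-group row, the general rationality criterion, and their consequences.

We do not treat kernels of genus zero, such as those of zero-drift walks. We also know no walk with an infinite group for which $\Pi$ is D-finite and transcendental. By Theorem~\ref{thm:arith}, such a walk would have a transcendental transition probability.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Generating functions and functional equation}
Write
\[
\Pi(x,y)/\pi(0,0)=1+x\varphi_1(x)+y\varphi_2(y)+xy\varphi(x,y),
\]
and introduce the polynomials $K:=xyQ$, $k_1:=xQ_1$, $k_2:=yQ_2$ and $k_0:=Q_0$. The balance equations are equivalent to
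\begin{equation}\label{eq:fe}
K\varphi+k_1\varphi_1(x)+k_2\varphi_2(y)+k_0=0,\qquad |x|,|y|\leqslant1 .
\end{equation}

\begin{proposition}[{\cite[Sections 1.2, 2.3 and 3.2]{FIM}}]\label{prop:fim}
Under \textup{(H)}, at least one coordinate of the mean of $\nu$ is negative. The kernel $K$ is irreducible, and $E$ is a smooth curve of genus one on which $x$ and $y$ have degree two. The functions $\varphi_1,\varphi_2$ extend meromorphically to a neighbourhood of the closed unit disc.
\end{proposition}

Since $\varphi_1$ and $\varphi_2$ are bounded in the disc, their radii of convergence exceed $1$.

For $|x|=1$, Rouch\'e's theorem gives a root of $K(x,\cdot)$ with $|y|\leqslant1$. Equality forces $x^iy^j=1$ on the support of $\nu$, so it occurs for finitely many $x$ only. If $|x|=1$, $0<|y|<1$ and $x$ is not a root of unity, then $Q_1(x,y)\neq0$, because $\nu_1$ is not the point mass at $0$. Thus $k_1$, and likewise $k_2$, is not identically zero on $E$. We define rational functions on $E$ by
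\begin{equation}\label{eq:ab}
R:=-\frac{k_1}{k_2},\qquad S:=-\frac{k_0}{k_2},\qquad
a:=\frac{R\circ\xi}{R\circ\sigma},\qquad b:=\frac{S\circ\xi-S\circ\sigma}{R\circ\sigma}.
\end{equation}

\paragraph{Study of the kernel and uniformization}
We call $\mathcal E:=\{(x,y)\in(0,\infty)^2:Q=0\}$ the \emph{oval}. In logarithmic coordinates it is a closed convex curve, surrounding the region $Q<0$. It contains $(1,1)$ and is stable under $\xi$ and $\eta$. The next lemma is a version of the continuation procedure of~\cite[Chapter~3]{FIM}.

\begin{lemma}[Uniformization]\label{lem:unif}
There are numbers $\p,\q$ with $0<|\p|,|\q|<1$, an isomorphism $(\x,\y):\C^*/\p^\Z\to E$ and compact sets $\Omega_1,\Omega_2\subset\C^*$ with the following properties.
\begin{itemize}
\item[(i)] $\x(1/s)=\x(s)$ and $\y(\q/s)=\y(s)$.
\item[(ii)] $\Omega_1$ and $\Omega_2$ project bijectively onto the subsets $\{|x|\leqslant1\}$ and $\{|y|\leqslant1\}$ of $E$. Their union meets every set $s\q^\Z$.
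\item[(iii)] $\varphi_1\circ\x$ and $\varphi_2\circ\y$ extend from $\Omega_1$ and $\Omega_2$ to meromorphic functions $f$ and $g$ on $\C^*$, and
\begin{equation}\label{eq:sys}
f(1/s)=f(s),\qquad g(\q/s)=g(s),\qquad g=Rf+S .
\end{equation}
\end{itemize}
In particular,
\begin{equation}\label{eq:diff}
f(\q s)=a(s)f(s)+b(s).
\end{equation}
\end{lemma}

\begin{proof}
Choose a vector $v$ with positive coordinates whose scalar product with the mean of $\nu$ is negative. For small $t>0$ the numbers $\rho_\ell=e^{tv_\ell}$ satisfy $Q(\rho_1,\rho_2)<0$, and $\rho_\ell$ is smaller than the radius of convergence of $\varphi_\ell$. Let $X=\{|x|\leqslant\rho_1\}$ and $Y=\{|y|\leqslant\rho_2\}$, as subsets of $E$.

For $|x|=\rho_1$, Rouch\'e's theorem shows that $K(x,\cdot)$ has one root in $|y|<\rho_2$ and one, possibly infinite, in $|y|>\rho_2$. Hence $\partial X$ consists of a circle $\Gamma^-$ interior to $Y$ and a circle $\Gamma^+$ disjoint from $Y$. It follows that $X$ contains an even number of the four ramification points of $x$. The leftmost point of $\mathcal E$ is one of them and lies in $X$, while the rightmost is another and does not. So $X$ and its complement are annuli. The same holds for $Y$. The four boundary circles are disjoint and not contractible, and each of $X,Y$ contains exactly one boundary circle of the other. Therefore $X\cap Y$ and $X\cup Y$ are annuli.

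Write $E=\C^*/\p^\Z$ in such a way that these circles lift to closed curves. Fix a lift of $X\cup Y$, and keep the same names for the lifted sets. The involutions $\xi$ and $\eta$ have fixed points in $X$ and $Y$ respectively. They therefore lift to maps $s\mapsto c/s$ preserving $X$ and $Y$ respectively. After rescaling $s$, these maps are $1/s$ and $\q/s$.

The curve $\q\Gamma^+=\eta(\Gamma^-)$ is interior to $Y$, hence disjoint from $\Gamma^+$. So $|\q|\ne1$, and the closed annulus between $\Gamma^+$ and $\q\Gamma^+$ is a fundamental domain for $\q^\Z$ contained in $X\cup Y$. Replacing $s$ by $1/s$ if necessary gives $|\q|<1$. As $t$ decreases to $0$, the sets $X,Y$ decrease to compact sets $\Omega_1,\Omega_2$, and (ii) follows by compactness.

The functions $f=\varphi_1\circ\x$ and $g=\varphi_2\circ\y$ are holomorphic near $X$ and near $Y$. By~\eqref{eq:fe}, the identity $k_1f+k_2g+k_0=0$ holds at the infinitely many points of $X\cap Y$ where $|x|=1$ and $|y|\leqslant 1$, hence on all of $X\cap Y$. It extends both functions meromorphically to a neighbourhood of $X\cup Y$. For $s$ near $\Gamma^+$ we have $g(\q s)=g(1/s)=R(1/s)f(s)+S(1/s)$, which is~\eqref{eq:diff}. This equation extends $f$ from the fundamental domain to $\C^*$. We put $g=Rf+S$, and \eqref{eq:sys} persists by analytic continuation.
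\end{proof}

\paragraph{Uniqueness and monodromy}
A pair of meromorphic functions on $\C^*$ is called \emph{admissible} if it solves~\eqref{eq:sys}, its first member has no pole in $\Omega_1$, and its second member has no pole in $\Omega_2$.

\begin{lemma}[Uniqueness]\label{lem:uniq}
The only admissible pair is $(f,g)$.
\end{lemma}

\begin{proof}
By the symmetries in~\eqref{eq:sys}, an admissible pair descends from $X$ and $Y$ to functions $\varphi_1^*(x)$ and $\varphi_2^*(y)$, holomorphic near the closed unit disc. Near the closed bidisc, $k_1\varphi_1^*+k_2\varphi_2^*+k_0$ vanishes on the smooth curve $K=0$. It therefore equals $-K\varphi^*$ with $\varphi^*$ holomorphic. The Taylor coefficients of $1+x\varphi_1^*+y\varphi_2^*+xy\varphi^*$ are absolutely summable and satisfy the balance equations. For an irreducible positive recurrent chain, such a vector is a multiple of $\pi$. Its value at the origin fixes the multiple.
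\end{proof}

Let $M$ be the operator $Mu(s):=u(\p s)$. We also put $s=e^\omega$, fix logarithms $\omega_\p,\omega_\q$ of $\p,\q$, and set $\Lambda:=2i\pi\Z+\omega_\p\Z$. Functions on $E$ or on $\C^*$ are viewed as functions of $\omega$ when convenient, and a prime denotes $d/d\omega$.

\begin{lemma}[Monodromy]\label{lem:mono}
The functions $\Pi$, $\varphi_1$ and $\varphi_2$ have the same position in~\eqref{eq:hier}. They are
\begin{itemize}
\item[(i)] rational if and only if $Mf=f$;
\item[(ii)] algebraic if and only if the set $\{M^nf:n\in\Z\}$ is finite;
\item[(iii)] D-finite if and only if this set spans a finite-dimensional space over $\C$;
\item[(iv)] D-algebraic if and only if $f$ is a D-algebraic function of $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
An equation for $\Pi$, divided by a suitable power of $y$, specializes at $y=0$ to one for $\Pi(x,0)$. The relation $g=Rf+S$ carries each of the last three properties in~\eqref{eq:hier} from $\varphi_1$ to $\varphi_2$ and back, as these classes are stable under algebraic substitutions. It also carries rationality, since an $\eta$-invariant function on $E$ is rational in $y$, and similarly for $\xi$ and $x$. Equation~\eqref{eq:fe} then leads back to $\Pi$.

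The meromorphic functions on $\C^*$ fixed by $M$ form the field $\C(E)$, which is a finite extension of $\C(x)$. This gives (i). An algebraic or linear differential equation over $\C(E)$ satisfied by $f$ is satisfied by every $M^nf$. Conversely, such an equation is obtained from the symmetric functions of a finite orbit, or from the Wronskian of a basis of its span. This gives (ii) and (iii). Finally, D-algebraic functions are stable under composition and local inversion, and $\x(e^\omega)$ is one of them.
\end{proof}

\section{Tutte's invariants and generating function}\label{sec:tutte}

Iterating~\eqref{eq:diff} gives $f(\q^ns)=a_n(s)f(s)+b_n(s)$, where
\begin{equation}\label{eq:anbn}
a_0=1,\quad b_0=0,\qquad a_{n+1}=(a\circ\sigma^n)\,a_n,\qquad b_{n+1}=(a\circ\sigma^n)\,b_n+b\circ\sigma^n .
\end{equation}

\subsection{Decoupling and Tutte's invariant}

The group is infinite throughout this subsection.

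\paragraph{Two lemmas on elliptic functions}
Our aim is to write $f=f_0+hI$ and $g=g_0+\tilde hI$ with explicit $f_0,g_0,h,\tilde h$. The function $I$ then inherits, up to sign, the symmetry of $f$ and that of $g$, so it is an invariant in Tutte's sense. The first lemma will tell us when it is constant.

\begin{lemma}[Invariant lemma]\label{lem:inv}
Let $J$ be meromorphic on $\C$ with periods $4i\pi$ and $2\omega_\q$. If the functions $J(\cdot+2n\omega_\p)$, $n\in\Z$, span a finite-dimensional space, then $J$ is constant.
\end{lemma}

\begin{proof}
The poles of all the functions in this space form a finite subset of the torus $\C/(4i\pi\Z+2\omega_\q\Z)$. This subset is stable under translation by $2\omega_\p$, which has infinite order. So it is empty, and Liouville's theorem applies.
\end{proof}

Let $L$ be a lattice, let $\tau$ have infinite order modulo $L$, and let $\Psi$ be elliptic for $L$. For $\omega_0\in\C$, add the polar parts at $t=0$ of the functions $\Psi(\omega_0+k\tau+t)$, $k\in\Z$. Only finitely many are nonzero. We say that $\Psi$ is \emph{balanced} for $\tau$ if this sum vanishes for every $\omega_0$.

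\begin{lemma}\label{lem:holder}
Consider the equation $F(\omega+\tau)-F(\omega)=\Psi(\omega)$, with $F$ meromorphic on $\C$. If it has a D-algebraic solution, then $\Psi$ is balanced. If $\Psi$ is balanced, it has a solution whose derivative is elliptic for $L$.
\end{lemma}

\begin{proof}
Let $F$ be a D-algebraic solution. For some $n$ there is a polynomial relation $\mathcal P(F,\dots,F^{(n)})=0$ with $L$-elliptic coefficients. Choose $\mathcal P$ monic, with the least possible leading monomial for a graded monomial order, and let $d\geqslant1$ be its degree. Write $\mathcal P^\tau$ for the polynomial with translated coefficients. Then $\mathcal P^\tau(Y_0+\Psi,\dots,Y_n+\Psi^{(n)})$ is a relation with the same leading term, so it equals $\mathcal P$.

Compare homogeneous parts. The coefficients of $\mathcal P_d$ are $\tau$-periodic, hence constant. In degree $d-1$ we get $\sum_i\Psi^{(i)}\partial_i\mathcal P_d=\mathcal P_{d-1}-\mathcal P_{d-1}^\tau$. A suitable coefficient of this identity reads
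\[
\sum_ic_i\Psi^{(i)}=e-e(\cdot+\tau),
\]
with $e$ elliptic and constants $c_i$ which are not all zero. The right side is balanced. So the operator $\sum c_i(d/dt)^i$ annihilates each sum of polar parts of $\Psi$. This operator is injective on polynomials in $1/t$ without constant term, and therefore $\Psi$ is balanced.

Conversely, at each $\omega_0$ prescribe the opposite of the sum of the polar parts of $\Psi(\omega_0+k\tau+t)$ over $k\geqslant0$. This prescription is $L$-periodic. As $\Psi$ is balanced, it is nonzero at finitely many points modulo $L$. It is realized by a finite linear combination $F$ of translates of the Weierstrass function $\zeta$ and of its derivatives. The function $F(\cdot+\tau)-F-\Psi$ is elliptic without poles, hence constant. We remove this constant by adding a multiple of $\omega$ to $F$.
\end{proof}

\paragraph{Decoupling}
Put $r(P):=\ord_PR$. Condition \Mult{} says that the orders of $Q_1/Q_2$ have the same sum on every $\sigma$-orbit $\mathcal O$ as on the mirror orbit $\xi\mathcal O=\eta\mathcal O$. The functions $x$ and $y$ have this property, so \Mult{} is equivalent to
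\begin{equation}\label{eq:mult}
\sum_{k\in\Z}r(\sigma^kP)=\sum_{k\in\Z}r(\xi\sigma^kP)\qquad\text{for all }P\in E .
\end{equation}
By~\eqref{eq:ab}, this means that $a'/a$ is balanced for $\omega_\q$.

\begin{proposition}[Multiplicative decoupling]\label{prop:mult}
Condition \Mult{} holds if and only if there are nonzero rational functions $U,V$ such that $R^2=V(y)/U(x)$ on $E$.
\end{proposition}

\begin{proof}
Such a factorization clearly implies~\eqref{eq:mult}. Conversely, assume~\eqref{eq:mult} and set
\[
\delta(P):=\sum_{k\geqslant1}\big(r(\sigma^kP)-r(\xi\sigma^{k-1}P)\big).
\]
The function $\delta$ vanishes outside finitely many orbits. By~\eqref{eq:mult} it also vanishes far enough along each orbit in both directions, so it is a divisor. Since $\xi\sigma=\sigma^{-1}\xi$, the difference $\delta(P)-\delta(\xi P)$ is the difference of the two sides of~\eqref{eq:mult}. Hence $\delta$ is $\xi$-invariant. The identity $\delta(P)-\delta(\sigma P)=r(\sigma P)-r(\xi P)$ then shows that $\delta+r$ is $\eta$-invariant.

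Thus $2\delta$ and $2(\delta+r)$ are the pullbacks, by $x$ and by $y$, of two divisors on $\mathbb P^1$ of the same degree $d=\deg\delta$. In $\C^*/\p^\Z$, the two points of a fibre of $x$ have product $1$, and those of a fibre of $y$ have product $\q$. Abel's theorem applied to $R^2$ gives $\q^d\in\p^\Z$, so $d=0$. The two divisors on $\mathbb P^1$ are therefore those of rational functions $U$ and $V$, and it remains to adjust a constant factor.
\end{proof}

Assume \Mult{} and keep the function $U$ just constructed. Since $U(x)$ has the even divisor $2\delta$, it has a square root $h$ which is meromorphic in $\omega\in\C$ and elliptic for $2\Lambda$. Put $\tilde h:=Rh$, so that $\tilde h^2=V(y)$. There are signs $\epsilon_1,\epsilon_2$ such that
\[
h(-\omega)=\epsilon_1h(\omega),\qquad\tilde h(\omega_\q-\omega)=\epsilon_2\tilde h(\omega).
\]
Consequently $h(\cdot+\omega_\q)=\epsilon_1\epsilon_2\,ah$. The function $F:=f/h$ has period $4i\pi$ and satisfies
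\begin{equation}\label{eq:F}
F(\cdot+2n\omega_\q)-F=\frac{b_{2n}}{h(\cdot+2n\omega_\q)}=\sum_{k=0}^{n-1}\Psi(\cdot+2k\omega_\q),
\qquad \Psi:=\frac{b_2}{h(\cdot+2\omega_\q)} .
\end{equation}
The function $\Psi$ is explicit, and elliptic for $2\Lambda$.

\begin{definition}\label{def:add}
Condition \Add{} holds if, for every $P\in E$ and all large $n$, the function $b_{2n}$ has no pole at $\sigma^{-n}P$.
\end{definition}

Under \Mult{} this is a finite test. Call a point singular if it is a zero or a pole of $a$, or a pole of $b$. Only the orbits of singular points matter. For each of them it suffices to test one $P$ and one $n$ such that $\sigma^{-n}P,\dots,\sigma^{n-1}P$ include all the singular points of the orbit. Indeed, $a_{2n}$ then has order zero at $\sigma^{-n}P$, and further steps of~\eqref{eq:diff} are invertible affine maps with regular coefficients.

\begin{proposition}[Additive decoupling]\label{prop:add}
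Assume \Mult. Then \Add{} holds if and only if $\Psi$ is balanced for $2\omega_\q$. In that case there is a meromorphic function $F_0$ on $\C$, with $F_0'$ elliptic for $2\Lambda$, such that
\begin{equation}\label{eq:dec}
f_0:=hF_0,\quad g_0:=Rf_0+S\qquad\text{satisfy}\qquad f_0(-\omega)=f_0(\omega),\quad g_0(\omega_\q-\omega)=g_0(\omega).
\end{equation}
Any two such functions $F_0$ differ by a constant.
\end{proposition}

\begin{proof}
Let $\omega_0$ be a lift of $P$. For large $n$, $h$ has neither a zero nor a pole at $\omega_0+n\omega_\q$. Taking polar parts at $\omega_0-n\omega_\q$ in~\eqref{eq:F} proves the first assertion.

Put $\Phi:=S/\tilde h$, and consider the affine involutions
\[
T_1G(\omega):=\epsilon_1G(-\omega),\qquad T_2G(\omega):=\epsilon_2(G+\Phi)(\omega_\q-\omega)-\Phi(\omega).
\]
They preserve the space of functions whose derivative is elliptic for $2\Lambda$. The symmetries in~\eqref{eq:dec} say that $F_0$ is fixed by both. Both fix $F$, by~\eqref{eq:sys}, and the linear part of $(T_1T_2)^2$ is translation by $2\omega_\q$. So the fixed points of $(T_1T_2)^2$ are the solutions of $G(\cdot+2\omega_\q)-G=\Psi$. Take the solution $G$ given by Lemma~\ref{lem:holder}. Its orbit under the group generated by $T_1,T_2$ has at most four elements, and their average is a suitable $F_0$.

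The difference of two such functions has period $2\omega_\q$, and its derivative is elliptic for $2\Lambda$. This derivative is therefore constant, and it vanishes by periodicity.
\end{proof}

\begin{definition}\label{def:reg}
Condition \Reg{} holds if one of the pairs $(f_0,g_0)$ in~\eqref{eq:dec} has period $2i\pi$, with $f_0$ free of poles in $\Omega_1$ and $g_0$ free of poles in $\Omega_2$.
\end{definition}

These pairs depend on at most one constant. They are computed from $R$ and $S$ alone, and their poles lie above finitely many known points of $E$.

\subsection{Nature of the generating function}

\begin{theorem}[Infinite group]\label{thm:inf}
Assume that the group is infinite.
\begin{itemize}
\item[(i)] $\Pi$ is D-algebraic if and only if it is rational or \Mult{} and \Add{} hold. Under these two conditions,
\begin{equation}\label{eq:formula}
f=f_0+hI,\qquad g=g_0+\tilde hI,
\end{equation}
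where $I'$ is elliptic with periods $4i\pi$ and $2\omega_\q$.
\item[(ii)] $\Pi$ is D-finite if and only if it is rational or \Mult, \Add{} and \Reg{} hold.
\item[(iii)] $\Pi$ is algebraic if and only if it is rational or these three conditions hold with $F_0$ elliptic for $2\Lambda$. In that case $\varphi_1$ has degree at most two over $\C(x)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $\Pi$ is D-algebraic and not rational. By Lemma~\ref{lem:mono}, $u:=Mf-f$ is D-algebraic and nonzero. Since $M$ fixes $a$ and $b$, equation~\eqref{eq:diff} gives $u(\q s)=a(s)u(s)$. Hence $v:=u'/u$ is a D-algebraic solution of $v(\cdot+\omega_\q)-v=a'/a$. By Lemma~\ref{lem:holder}, $a'/a$ is balanced, which is \Mult. Now $F=f/h$ is D-algebraic. Lemma~\ref{lem:holder} and~\eqref{eq:F} show that $\Psi$ is balanced, which is \Add.

Conversely, assume both conditions and put $I:=F-F_0$. Then~\eqref{eq:formula} holds, and
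\[
I(-\omega)=\epsilon_1I(\omega),\qquad I(\omega_\q-\omega)=\epsilon_2I(\omega).
\]
So $I$ has period $2\omega_\q$. Both $F'$ and $F_0'$ have period $4i\pi$, so $I'$ is elliptic. Thus $h$, $F_0$ and $I$ are D-algebraic, and so is $f$.

(ii) By (i) we may assume \Mult{} and \Add. Suppose that $\Pi$ is D-finite. The functions
\[
I'(\cdot+2n\omega_\p)=(M^{2n}f/h)'-F_0'
\]
span a finite-dimensional space, so $I'$ is constant by Lemma~\ref{lem:inv}. Being periodic, $I$ is constant too. Hence $(f,g)$ is itself one of the pairs~\eqref{eq:dec}, and \Reg{} holds.

Conversely, a pair satisfying \Reg{} is admissible, so $f=hF_0$ by Lemma~\ref{lem:uniq}. The function $F_0(\cdot+2\omega_\p)-F_0$ is a constant $c$, and
\begin{equation}\label{eq:M2}
M^{2n}f=f+nc\,h\qquad(n\in\Z).
\end{equation}
Lemma~\ref{lem:mono} shows that $\Pi$ is D-finite.

(iii) By~\eqref{eq:M2}, the orbit of $f$ is finite exactly when $c=0$. Since $F_0=f/h$ has period $4i\pi$, this means that $F_0$ is elliptic for $2\Lambda$. Then $M^2f=f$, so $f+Mf$ and $f\cdot Mf$ are invariant under $M$ and under $s\mapsto1/s$. They are therefore rational in $x$.
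\end{proof}

The invariant $I$ in~\eqref{eq:formula} can be found by linear algebra. By Lemma~\ref{lem:unif}(ii), the identities $I=(f-f_0)/h=(g-g_0)/\tilde h$ bound the positions and orders of its poles. They place $I$ in an explicit finite-dimensional space. By Lemma~\ref{lem:uniq}, $I$ is the only element of that space for which the pair~\eqref{eq:formula} is admissible.

For the next result we use a theorem of Chudnovsky~\cite[Chapter~7]{Ch}, see also~\cite{Wa}. Let $\wp,\zeta$ be the Weierstrass functions of a lattice with algebraic invariants $g_2,g_3$. Let $\varpi\ne0$ be a period and put $\varpi^*:=\zeta(\omega+\varpi)-\zeta(\omega)$. \emph{If $\tau$ has infinite order modulo the lattice and $\wp(\tau)$ is algebraic, then $\zeta(\tau)-\tau\varpi^*/\varpi$ is transcendental.}

\begin{theorem}[Algebraic transition probabilities]\label{thm:arith}
Assume that the group is infinite and that all transition probabilities are algebraic numbers. If $\Pi$ is D-finite, then it is algebraic.
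\end{theorem}

\begin{proof}
By Theorem~\ref{thm:inf} we may assume that $f=hF_0$. Rescale $\omega$ so that the lattice $2\Lambda$ has algebraic invariants, and let $\varpi,\tau$ be the rescaled values of $4i\pi,2\omega_\q$. The point $\omega=0$ of $E$ is fixed by $\xi$, so it is algebraic. Hence the covering $\C/2\Lambda\to E$ is defined over $\Qb$, and $\wp(\tau)\in\Qb$. Choosing $U$ with algebraic coefficients, we have $h,\Psi\in\Qb(\wp,\wp')$.

Put $Z(\omega):=\zeta(\omega)-\omega\varpi^*/\varpi$. This function has period $\varpi$ and is not elliptic. As $F_0$ has period $\varpi$ and an elliptic derivative, we can write $F_0=\kappa Z+e$ with $\kappa\in\C$ and $e$ elliptic. By the addition formula for $\zeta$, we have $Z(\cdot+\tau)-Z=Z(\tau)+e_\tau$ with $e_\tau\in\Qb(\wp,\wp')$. Therefore
\begin{equation}\label{eq:kappa}
\Psi=\kappa e_\tau+\tilde\kappa+e(\cdot+\tau)-e,\qquad\text{where }\tilde\kappa=\kappa Z(\tau).
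\end{equation}
The constants $\kappa,\tilde\kappa$ in a representation of this form are unique. Indeed, suppose that the right side is zero. Then $\kappa Z+e$ changes by a constant under translation by $\tau$. Its poles form a finite $\tau$-stable subset of the torus, so there are none. The residue theorem gives $\kappa=0$. Then $e$ is constant and $\tilde\kappa=0$.

Apply the automorphisms of $\C$ over $\Qb$ to the coefficients in~\eqref{eq:kappa}. By uniqueness they fix $\kappa$ and $\tilde\kappa$, which are therefore algebraic. Since $Z(\tau)$ is transcendental, $\kappa=0$. So $F_0$ is elliptic, and Theorem~\ref{thm:inf}(iii) applies.
\end{proof}

\begin{theorem}[Finite group]\label{thm:fin}
Assume that $\sigma$ has finite order $n$, and put $N:=a_n$ and $T:=b_n$. Then $\Pi$ is D-algebraic. If it is not rational, it is D-finite if and only if $N=\pm1$, and algebraic if and only if $N=-1$ or $(N,T)=(1,0)$.
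\end{theorem}

\begin{proof}
We have $\q^n=\p^k$ for some $k\geqslant1$, so $M^kf=Nf+T$. Let $\Theta(s)=\sum_{m\in\Z}\p^{km(m-1)/2}s^m$ and $Z=-\Theta'/\Theta$. Then $M^kZ=Z+1$ and $Z'$ is elliptic. If $M^kv=v+e$ with $e\in\C(E)$, then $v-eZ$ is elliptic, so $v$ is D-algebraic. When $N=1$ this applies to $v=f$. Otherwise $\tilde f:=f-T/(1-N)$ satisfies $M^k\tilde f=N\tilde f$, and either $\tilde f=0$ or we may take $v=\tilde f'/\tilde f$.

Suppose that $u=Mf-f\ne0$. Then $M^{jk}u=N^ju$ for all $j$. If $\Pi$ is D-finite, these functions are linearly dependent, so $N$ is constant. By~\eqref{eq:ab} we have $N\circ\xi=1/N$, hence $N=\pm1$. If $N=-1$, then $M^{2k}f=f$. If $N=1$, then $M^{jk}f=f+jT$. Lemma~\ref{lem:mono} completes the proof.
\end{proof}

\section{Stationary distribution via compensation approach}\label{sec:comp}

\paragraph{The rational case}
The group may now be finite or infinite. For $P\in E$ put
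\[
\alpha_\ell(P):=\ord_Pk_\ell-\min(\ord_Pk_0,\ord_Pk_1,\ord_Pk_2)\geqslant0,\qquad \ell=1,2 .
\]
These integers vanish at all but finitely many points. Where they vanish, a pole of $\varphi_1(x)$ must be compensated by a pole of $\varphi_2(y)$ of the same order, and conversely.

The \emph{staircase} issued from $P$ is the sequence $P_0=P$, $P_1=\eta P_0$, $P_2=\xi P_1,\dots$ It is stopped at the first index $n$ such that either $n$ is even and $|y(P_n)|\leqslant1$, or $n$ is odd and $|x(P_n)|\leqslant1$. Its \emph{weight} is the sum $\alpha_1(P_0)+\alpha_2(P_1)+\alpha_1(P_2)+\cdots$, up to and including the index $n$.

Staircases have bounded length. To see this, choose $c>0$ with $\Omega_1\cup\Omega_2\subset\{c\leqslant|s|\leqslant1/c\}$, and a lift $s$ of $P$ with $|\p|c\leqslant|s|<c$. By Lemma~\ref{lem:unif}(ii), some $\q^{-j}s$ lies in $\Omega_1\cup\Omega_2$. Necessarily $j\geqslant1$ and $|\q|^{j}\geqslant|\p|c^2$. This point is a lift of $P_{2j}$, so $n\leqslant2j$.

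\begin{definition}\label{def:rat}
For $x_0\in\mathbb P^1$ with $|x_0|>1$, let $m_1(x_0)$ be the least weight of a staircase issued from a point above $x_0$. Let $\mathcal L_1$ be the space of rational functions of $x$ with no pole in the closed unit disc, and a pole of order at most $m_1(x_0)$ at every other $x_0\in\mathbb P^1$. Define $\mathcal L_2$ by exchanging the two coordinates. Condition \Rat{} holds if
\[
k_0\in k_1\mathcal L_1+k_2\mathcal L_2\qquad\text{in }\C(E).
\]
\end{definition}

Since lengths are bounded, only finitely many staircases have positive weight. So $\mathcal L_1$ and $\mathcal L_2$ have finite dimension, and \Rat{} is a finite linear system.

\begin{theorem}[Sum-of-geometric stationary distribution]\label{thm:rat}
The function $\Pi$ is rational if and only if \Rat{} holds. In that case $(\varphi_1,\varphi_2)$ is the unique solution in $\mathcal L_1\times\mathcal L_2$ of $k_1\varphi_1+k_2\varphi_2+k_0=0$ on $E$. Moreover, for $i$ and $j$ large, $\pi(i,j)$ is a finite sum of terms $c(i,j)x_0^{-i}y_0^{-j}$, where $c$ is a polynomial and $x_0,y_0$ are poles of $\varphi_1,\varphi_2$.
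\end{theorem}

\begin{proof}
Suppose that $\varphi_1,\varphi_2$ are rational. Let $n_1(P),n_2(P)\geqslant0$ be the orders of the poles of $\varphi_1(x),\varphi_2(y)$ at $P\in E$. The equation on $E$ gives
\[
n_1\leqslant\alpha_1+n_2,\qquad n_2\leqslant\alpha_2+n_1 .
\]
The function $n_1$ is $\xi$-invariant and vanishes where $|x|\leqslant1$. The function $n_2$ is $\eta$-invariant and vanishes where $|y|\leqslant1$. Applying the two inequalities alternately shows that $n_1(P)$ is at most the weight of the staircase issued from $P$. So $\varphi_1\in\mathcal L_1$, and symmetrically $\varphi_2\in\mathcal L_2$.

Conversely, any solution in $\mathcal L_1\times\mathcal L_2$ lifts to an admissible pair. It equals $(\varphi_1,\varphi_2)$ by Lemma~\ref{lem:uniq}.

Finally, let $D_1(x),D_2(y)$ be the denominators of $\varphi_1,\varphi_2$. The polynomial $D_1D_2(k_1\varphi_1+k_2\varphi_2+k_0)$ vanishes on $E$, so it is divisible by the irreducible polynomial $K$, as in~\cite{FF}. Hence $D_1D_2\Pi$ is a polynomial. Partial fractions in each variable give the last assertion.
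\end{proof}

\begin{corollary}
For walks with algebraic transition probabilities, there is an algorithm deciding whether $\Pi$ is rational and whether it is D-algebraic.
\end{corollary}

\begin{proof}
Condition \Rat{} is a linear system with computable algebraic coefficients. The map $\sigma$ is translation by an algebraic point $\tau$ of an elliptic curve, and one can decide whether $\tau$ is a torsion point~\cite[Chapters VII--VIII]{Si}. If it is not, a relation $P'=\sigma^kP$ implies that the canonical height of $P'-P$ is $k^2$ times that of $\tau$. This bounds $k$ effectively; heights are used in a similar way in~\cite{HS21}. We can therefore sort any finite set of algebraic points into orbits, and then test \Mult{} and \Add.
\end{proof}

\paragraph{Jackson networks with coupled servers}
Consider two queues with arrival rates $\lambda_\ell>0$ and service rates $\mu_\ell>0$. A customer leaving queue $\ell$ joins the other queue with probability $r_\ell\in(0,1)$. While the other queue is empty, server $\ell$ works at rate $(1+\theta_\ell)\mu_\ell$, where $\theta_\ell>-1$. This model adds routing to the coupled processors of~\cite{FI}. The case $\theta_2=0$ is the modified Jackson network of~\cite{FM}.

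Dividing all rates by a large constant gives a chain with the same stationary law, and we assume that it satisfies (H). Put
\[
L_1=1-r_1+r_1y-x,\quad L_2=1-r_2+r_2x-y,\quad G_1=\mu_1L_1/x,\quad G_2=\mu_2L_2/y .
\]
Up to that constant, $Q=\lambda_1(x-1)+\lambda_2(y-1)+G_1+G_2$, and on $E$ we have
\begin{equation}\label{eq:net}
Q_1=\theta_1G_1-G_2,\qquad Q_2=\theta_2G_2-G_1,\qquad Q_0=-G_1-G_2 .
\end{equation}

\begin{lemma}\label{lem:two}
The real locus of $E$ consists of the oval $\mathcal E$ and one other component $\mathcal E'$. The function $G_1/G_2$ has degree two, and maps each component bijectively onto $\mathbb R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Here $K$ has total degree three, so $E$ is isomorphic to a smooth plane cubic. The line $x=0$ meets it at $(0,0)$, at $(0:1:0)$ and at a point $N_1$ of the line $L_1=0$. The line $L_1=0$ meets it at $N_1$, at $(1,1)$ and at the point $J_1\in\mathcal E$ of ordinate $\mu_2(1-r_1r_2)/(\lambda_2+r_1\lambda_1)$. With the symmetric statements, this gives
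\[
\operatorname{div}(G_1/G_2)=J_1+(1:0:0)-J_2-(0:1:0).
\]
No function on $E$ has degree one, so $J_1\neq J_2$. The two points at infinity are real and lie outside $\mathcal E$, and a real curve of genus one has at most two components. Thus $G_1/G_2$ has one simple zero and one simple pole on each component. It takes every real value on each of them, and only once since its degree is two.
\end{proof}

If $\theta_1\theta_2\ne1$, then $Q_1/Q_2$ is a real M\"obius transform of $G_1/G_2$. It has simple zeros $z\in\mathcal E$, $z'\in\mathcal E'$ and simple poles $w\in\mathcal E$, $w'\in\mathcal E'$. We identify these points with their coordinates in $\C^*/\p^\Z$.

\begin{theorem}[Coupled Jackson networks]\label{thm:jackson}
Assume that the group is infinite. If $\theta_1\theta_2=1$, then $\Pi$ is not D-algebraic. If $\theta_1\theta_2\ne1$, the following hold.
\begin{itemize}
\item[(i)] $\Pi$ is D-algebraic if and only if $w/z\in\p^\Z\q^\Z$, or $z^2,z'^2,w^2,w'^2$ all lie in $\p^\Z\q^\Z$.
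\item[(ii)] $\Pi$ is rational if and only if $w=\sigma^kz$ for some $k\geqslant1$, with $x(\sigma^{j-1}z)>1$ and $y(\sigma^jz)>1$ for $1\leqslant j\leqslant k$. In that case $\Pi(x,0)$ is an affine function of
\begin{equation}\label{eq:prod}
A(x):=\prod_{j=0}^{k-1}\frac{x-x(\sigma^jw')}{x-x(\sigma^jz)},
\end{equation}
where a factor $x-\infty$ is read as $1$.
\item[(iii)] If $w/z\in\p^\Z\q^\Z$ and $\Pi$ is not rational, then it is not D-finite.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\theta_1\theta_2=1$. Then $Q_1=-\theta_1Q_2$, so $\y g=\theta_1\x f-\Phi$ with $\Phi=Q_0/Q_2$. It follows that
\[
(\y g)(\omega+\omega_\q)-(\y g)(\omega)=\Phi(\omega)-\Phi(-\omega).
\]
By Lemma~\ref{lem:two}, $\Phi$ has exactly one pole on $\mathcal E$. It is simple, with residue $c\ne0$. On the orbit of this pole, the residues of the right side add up to $c$ or $2c$. By Lemma~\ref{lem:holder}, $g$ is not D-algebraic.

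Now let $\theta_1\theta_2\ne1$. By~\eqref{eq:net}, $Q_0=c_1Q_1+c_2Q_2$ on $E$, with $(c_1,c_2)\neq(0,0)$. The nonzero functions $\psi_1=x\varphi_1+c_1$ and $\psi_2=y\varphi_2+c_2$, continued to $\C^*$, satisfy the homogeneous equation
\begin{equation}\label{eq:hom}
\psi_2=\varrho\,\psi_1,\qquad\varrho:=-Q_1/Q_2 .
\end{equation}

(i) We have $\psi_1(\q s)/\psi_1(s)=\varrho(1/s)/\varrho(\q s)$. If $\Pi$ is D-algebraic, Lemma~\ref{lem:holder} applied to $\psi_1'/\psi_1$ gives \Mult. Conversely, under \Mult{} the function $\psi_1/(\x h)$ has periods $4i\pi$ and $2\omega_\q$, so $\Pi$ is D-algebraic.

The group preserves $\mathcal E$ and $\mathcal E'$, so \Mult{} can be tested on each component. On $\mathcal E$ it says that $w/z\in\p^\Z\q^\Z$ or $z^2,w^2\in\p^\Z\q^\Z$, and similarly on $\mathcal E'$. Abel's theorem gives $w/z=z'/w'$ modulo $\p^\Z$, and (i) follows.

(iii) Suppose that $w=\sigma^kz$, so that $z'=\sigma^kw'$ and $k\ne0$. If $k\geqslant1$, define $A$ by~\eqref{eq:prod} and put
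\[
B(y):=\prod_{j=1}^{k}\frac{y-y(\sigma^jw')}{y-y(\sigma^jz)} .
\]
Since $\eta\sigma^j=\xi\sigma^{j-1}$, the divisor of $B(y)/A(x)$ telescopes to $z-w+z'-w'$. After multiplying $B$ by a constant we have $B=\varrho A$. If $k<0$, use the same formulas with $(k,z,w')$ replaced by $(-k,z',w)$. In both cases $\psi_1/A=\psi_2/B$ is invariant under $s\mapsto1/s$ and $s\mapsto\q/s$. If $\Pi$ is D-finite, this invariant is constant by Lemmas~\ref{lem:mono} and~\ref{lem:inv}, so $\Pi$ is rational.

(ii) Suppose that the stated inequalities hold. Then $A$ and $B$ have no pole in the closed unit disc. The point $(0,0)$ lies on $E$, and~\eqref{eq:hom} at this point shows that $(A(0),B(0))=\gamma(c_1,c_2)$ for some $\gamma\in\C$. The pair $\big((A-\gamma\psi_1)/x,(B-\gamma\psi_2)/y\big)$ has no pole in the discs, and solves~\eqref{eq:sys} with $S$ replaced by $0$. Adding it to $(f,g)$ gives an admissible pair. So it vanishes by Lemma~\ref{lem:uniq}, and $A=\gamma\psi_1$.

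Conversely, let $\Pi$ be rational, and let $\mathcal O$ be the $\sigma$-orbit of $z$. If $w\notin\mathcal O$, then $\mathcal O$ is stable under $\xi$ and $\eta$ by (i). The orders of a rational function of $x$, or of $y$, then have an even sum on $\mathcal O$. The orders of $\varrho$ have sum $1$, which contradicts~\eqref{eq:hom}. So $w=\sigma^kz$, and $(\psi_1,\psi_2)$ is proportional to $(A,B)$ by the proof of (iii). No factor cancels in $A$ or $B$, since $\mathcal E$ and $\mathcal E'$ have disjoint projections on each axis. If $k\geqslant1$, the inequalities express the absence of poles in the unit discs.

It remains to exclude $k<0$. In that case $A$ has no pole in the interval $x(\mathcal E)$, which contains $1$, and $B$ has none in $y(\mathcal E)$. By Pringsheim's theorem, the radii of convergence of $\varphi_1,\varphi_2$ exceed the maxima of $x,y$ on $\mathcal E$. Since $D_1D_2\Pi$ is a polynomial, the series $\Pi$ converges at the point $(x_*,y_*)\in\mathcal E$ where $xy$ is largest. The probability law $\nu(i,j)x_*^iy_*^j$ has two positive mean coordinates. From a suitable interior state $m$, a walk with this law never reaches the axes with positive probability. Hence $\sum_{i,j}\mathcal G(m;i,j)x_*^iy_*^j=\infty$, where $\mathcal G$ is the Green function of the original chain killed on the axes. But decomposition into excursions from $m$ gives $\mathcal G(m;i,j)\leqslant\mathcal G(m;m)\pi(i,j)/\pi(m)$. This contradicts the convergence of $\Pi(x_*,y_*)$.
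\end{proof}

Jackson's product form has $\theta_1=\theta_2=0$ and $k=1$. The staircases in (ii) are the discrete counterparts of those in~\cite{DM,FF}. When the group is infinite and the other parameters are fixed, (i) leaves only countably many values of $\theta_2$ for which $\Pi$ is D-algebraic.

\begin{example}[A network which is not D-algebraic]\label{ex}
Take $\lambda_1=\lambda_2=1$, $\mu_1=\mu_2=3$ and $r_1=r_2=1/3$. Let the first server work at rate $4$ while the second queue is empty, so that $\theta_1=1/3$ and $\theta_2=0$. The total number of customers has drift $-2$, $-2/3$ and $0$ in the interior and on the two axes, and the vertical axis is left at a positive rate. So the network is positive recurrent by Foster's criterion. We have
\[
K=(x+1)y^2+(x^2-8x+2)y+x(x+2).
\]
The branch points of $x$, and of $y$, are the roots of $t^4-20t^3+56t^2-40t+4$. This polynomial has no rational root, and its discriminant is $2^{18}\,3^2\,5^2$.

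\emph{The group is infinite.} Let $\chi$ be $\eta$ followed by the exchange of the coordinates. It is a translation of $E$ with $\chi^2=\sigma^{-1}$, and it maps
\[
(0,0)\mapsto(0,-2)\mapsto(-2,22)\mapsto(22,-264/23).
\]
Thus $\chi^3$ is a nontrivial translation which becomes trivial modulo $11$. The curve has good reduction at $11$, so reduction is injective on rational torsion points~\cite[Chapter~VII]{Si}. Hence $\chi$ has infinite order.

\emph{Both conditions in \textup{(i)} fail.} The pole $w=J_1=(4/3,2)$ is a rational point. At $z$ we have $G_2/G_1=1/3$, while this ratio equals $-1$ at $(1,1)$. Eliminating $x$ and $y$ shows that $v=G_1(z)$ satisfies $2v^2+21v+24=0$, whose discriminant is $249$. So $z$ is not rational. As the group preserves rational points, $w/z\notin\p^\Z\q^\Z$. If $w^2$ belonged to $\p^\Z\q^\Z$, we would have $\xi w=\sigma^nw$ for some $n$. Then $\sigma^{\lceil n/2\rceil}w$ would be a rational fixed point of $\xi$ or $\eta$, and there is none.

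By Theorem~\ref{thm:jackson}, $\Pi(x,0)$ satisfies no algebraic differential equation.
\end{example}

\end{document}
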